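\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{{\bf A short analysis of greedy asymmetric binary matrix partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the asymmetric binary matrix partition problem of Alon et al.~(WINE 2013). Given a binary matrix and a probability distribution on its columns, one has to split every row into bundles so that, once each entry is replaced by the average of its bundle, the expected maximum entry of a column is as large as possible. Abed, Caragiannis, and Voudouris proved that a greedy algorithm has approximation ratio $9/10$ when the distribution is uniform. Their proof combines structural results on optimal and greedy solutions with a family of linear programs. We give a short and self-contained proof of the same theorem. It treats each row separately, using the marginal gain at which the algorithm stops and a single quadratic identity. Our preliminaries also shorten the derivation of their $(1-1/e)$-approximation for non-uniform distributions.
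\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the \textit{asymmetric binary matrix partition problem}, which is due to Alon et al.~\cite{AFGT13}. The input is a matrix $A\in\{0,1\}^{n\times m}$ together with a probability $p_j>0$ for each column $j\in[m]$. It is {\em uniform} if all these probabilities are equal. We write $p(S)=\sum_{j\in S}p_j$ for a set $S$ of columns. A {\em partition scheme} $B=(B_1,\dots,B_n)$ specifies, for every row $i$, a partition $B_i$ of $[m]$ into sets called {\em bundles}. If $D$ is the bundle of $B_i$ that contains $j$, then entry $(i,j)$ has the {\em smooth value}
\[
A^B_{ij}=\frac{1}{p(D)}\sum_{\ell\in D}p_\ell A_{i\ell}.
\]
We seek a scheme that maximizes the {\em partition value}
\[
v^B(A,p)=\sum_{j\in[m]}p_j\max_i A^B_{ij}.
\]

The problem models a take-it-or-leave-it sale of a random item. Rows are buyers and columns are items. The seller tells each buyer only which of that buyer's bundles contains the item, and then charges the highest expected valuation. Related signaling questions for auctions are studied by Emek et al.~\cite{EFGPT12} and by Miltersen and Sheffet~\cite{MS12}. Alon et al.~\cite{AFGT13} established APX-hardness already for uniform inputs, and obtained the approximation ratios $0.563$ for uniform and $1/13$ for general inputs. Abed, Caragiannis, and Voudouris~\cite{ACV14} raised these ratios to $9/10$ and $1-1/e$.

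The main theorem of \cite{ACV14} is the bound of $9/10$, which is attained by a simple greedy algorithm. The only proof we are aware of is theirs (we follow the arXiv version). It starts from two results of Alon et al.: a description of optimal schemes, and the optimality of the greedy phase once the first phase of the algorithm is fixed. In its main case, it decomposes the bundles of the algorithm, shows that the sizes of the pieces are balanced, and encodes this in a three-parameter family of linear programs. Two dual solutions are then checked through a further case distinction and the signs of two quartic discriminants.

In this work, we prove the same theorem, for the same algorithm and with arbitrary tie-breaking, without these steps and without appeal to any earlier result. We put a price on the columns that contain only zeros, namely the gain that one more such column would bring when the algorithm stops. At this price, the algorithm gives every row its most profitable number of these columns. This is the classical Lagrangian view of greedy allocation (see Fox~\cite{F66}). Our contribution is to show that one test per row then suffices. If the price is low, we offer the row a fixed multiple of its number of available ones. If the price is high, we offer it the number it gets in an optimal scheme, capped at its number of available ones. Both tests are evaluated with the same identity.

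Section~\ref{sec:prelim} contains this identity and a bound on what a single row can contribute. Section~\ref{sec:uniform} proves the $9/10$ theorem. Section~\ref{sec:non-uniform}, which is not needed for that proof, recovers the bound of $1-1/e$ along the route of \cite{ACV14}, with shorter verifications.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{ACV14}. Let $A_i^+$ and $A_i^0$ be the sets of columns in which row $i$ has a $1$ and a $0$, respectively. A column is a {\em one-column} if it lies in some $A_i^+$, and a {\em zero-column} otherwise. For example, the matrix
\begin{equation}\label{eq:example}
A=\begin{pmatrix}1&0&0&0\\0&1&0&0\\1&1&0&0\\1&1&0&0\end{pmatrix}
\end{equation}
from \cite{ACV14} has two columns of each kind. Use the bundles $\{1\}$, $\{2\}$, $\{1,2,3\}$, and $\{1,2,4\}$ in rows $1$ to $4$, respectively, and put the remaining columns of each row in a second bundle. The column maxima become $1,1,2/3,2/3$, so the partition value under the uniform distribution is $5/6$.

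If the zeros of a bundle have total probability $x$ and its ones have total probability $y$, then the probability-weighted smooth values of its zeros add up to
\[
f(x,y)=\frac{xy}{x+y},\qquad\text{where } f(0,0)=0.
\]
For $x,y\geq0$ with $x+y>0$ and any real $t$, multiplying out gives
\begin{equation}\label{eq:identity}
t^2x+(3-t)^2y=\frac{9xy+\bigl(tx-(3-t)y\bigr)^2}{x+y}.
\end{equation}
The square on the right vanishes at $t=3y/(x+y)$. Hence, for all $x,y\geq0$,
\begin{equation}\label{eq:min}
9f(x,y)=\min_{0\leq t\leq3}\left\{t^2x+(3-t)^2y\right\}.
\end{equation}
This is the familiar variational formula for two resistors in parallel, scaled to suit the ratio $9/10$. As a minimum of linear functions with non-negative coefficients, $f$ is non-decreasing, concave, and superadditive; the last property means that $f(x,y)+f(x',y')\leq f(x+x',y+y')$. Superadditivity is the observation of Alon et al.~\cite{AFGT13} that merging bundles does not hurt.

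For a row $i$ and a set $S$ of columns, Abed et al.~\cite{ACV14} introduced the quantity
\[
R_i(S)=p(S\cap A_i^+)+f\bigl(p(S\cap A_i^0),\,p(A_i^+\setminus S)\bigr).
\]
We show directly that it bounds the contribution of row $i$ in any scheme.

\begin{lemma}\label{lem:row}
For every partition scheme $B$, row $i$, and set $S$ of columns, $\sum_{j\in S}p_jA^B_{ij}\leq R_i(S)$.
\end{lemma}

\begin{proof}
For a bundle $D$ of $B_i$, let $a$, $b$, and $w$ be the probabilities of its intersections with $S\cap A_i^+$, $S\cap A_i^0$, and $A_i^+\setminus S$. The smooth value on $D$ is $(a+w)/p(D)$, and $p(D)\geq a+b+w$. So, if $D$ meets $S$,
\[
\sum_{j\in D\cap S}p_jA^B_{ij}\leq\frac{(a+b)(a+w)}{a+b+w}=a+\frac{bw}{a+b+w}\leq a+f(b,w).
\]
The bound $a+f(b,w)$ is trivial if $D$ misses $S$. Now sum over all bundles and use superadditivity.
\end{proof}

Throughout, $\OPT$ is the optimal partition value. We fix an optimal scheme and assign each column to one row in which its smooth value is largest. Let $S_i$ be the set of columns assigned to row $i$. The sets $S_i$ partition $[m]$, and Lemma~\ref{lem:row} yields
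\begin{equation}\label{eq:opt}
\OPT\leq\sum_i R_i(S_i).
\end{equation}

\section{The uniform case}\label{sec:uniform}

Nothing above requires the $p_j$ to sum to $1$. In this section we multiply all partition values by $m$, so that $p_j=1$ and $p(S)=|S|$.

The greedy algorithm of \cite{ACV14} has two phases, the second of which goes back to \cite{AFGT13}. The {\em cover phase} picks, for every one-column $j$, an arbitrary row $i$ with $A_{ij}=1$ and makes $\{j\}$ a bundle of that row. Let $c_i$ be the number of columns covered in row $i$. The other $y_i=|A_i^+|-c_i$ columns of $A_i^+$ form the (possibly empty) {\em open bundle} of row $i$. The {\em greedy phase} inserts the zero-columns into open bundles, one at a time. If the open bundle of row $i$ currently holds $x$ zero-columns, then inserting another one gains
\[
\Delta(x,y_i)=f(x+1,y_i)-f(x,y_i).
\]
Each step selects a row of maximum gain, with ties broken arbitrarily. At the end, the unused columns of each row form one more bundle, whose entries are all zero.

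Let $x_i$ be the final number of zero-columns in the open bundle of row $i$. Then $c=\sum_i c_i$ is the number of one-columns, $z=\sum_i x_i$ is the number of zero-columns, and the algorithm obtains the value $\ALG=c+\sum_i f(x_i,y_i)$. Define $s\geq0$ and the {\em surplus} $U_i$ of row $i$ by
\[
s^2=10\max_i\Delta(x_i,y_i)\qquad\text{and}\qquad U_i=10f(x_i,y_i)-s^2x_i.
\]
We think of $s^2$ as the price of a zero-column. With this notation,
\begin{equation}\label{eq:alg}
10\,\ALG=10c+s^2z+\sum_iU_i.
\end{equation}
The greedy rule enters the analysis only through the following standard fact (cf.~\cite{F66}).

\begin{lemma}\label{lem:price}
For every row $i$ and integer $x\geq0$, we have $U_i\geq10f(x,y_i)-s^2x$.
\end{lemma}

\begin{proof}
By concavity, $\Delta(x,y_i)$ is non-increasing in $x$. Hence $10\Delta(x,y_i)\leq s^2$ for $x\geq x_i$. For the same reason, the largest available gain never increases during the greedy phase. Every step collects this gain, and its final value is $s^2/10$. Hence $10\Delta(x,y_i)\geq s^2$ for $x<x_i$. So the sequence $10f(x,y_i)-s^2x$ is non-decreasing up to $x=x_i$ and non-increasing afterwards.
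\end{proof}

We consider low and high prices separately. When the price is low, every uncovered $1$-entry earns enough surplus in whichever row it lies, so the choice of the cover does not matter.

\begin{lemma}\label{lem:low}
If $s\leq2$, then $9\,\OPT\leq10\,\ALG$.
\end{lemma}

\begin{proof}
We first show that $U_i\geq(3-s)^2y_i$ for every row $i$. If $y_i=0$, this follows from Lemma~\ref{lem:price} with $x=0$. Otherwise $\Delta(x_i,y_i)>0$, so $s>0$. Let $(k+1)s$ be the largest integer multiple of $s$ that does not exceed $4$. Since $s\leq2$, we have $k\geq1$ and $2<(k+1)s\leq4$, and thus $((k+1)s-3)^2\leq1\leq k$. Identity (\ref{eq:identity}) with $(x,y,t)=(k,1,s)$ gives
\[
s^2k+(3-s)^2=\frac{9k+((k+1)s-3)^2}{k+1}\leq\frac{10k}{k+1}.
\]
Lemma~\ref{lem:price} with $x=ky_i$ now yields $U_i\geq\bigl(\frac{10k}{k+1}-s^2k\bigr)y_i\geq(3-s)^2y_i$.

Next, let $u\geq0$ be the number of one-columns that the optimal scheme assigns to a row in which they have a $0$. Then
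\[
\sum_i|S_i\cap A_i^+|=c-u,\qquad\sum_i|S_i\cap A_i^0|=z+u,\qquad\sum_i|A_i^+\setminus S_i|=u+\sum_iy_i,
\]
where the last equality uses $\sum_i|A_i^+|=c+\sum_iy_i$. Applying (\ref{eq:min}) with $t=s$ to each term of (\ref{eq:opt}), we get
\begin{align*}
9\,\OPT&\leq9(c-u)+s^2(z+u)+(3-s)^2\Bigl(u+\sum_iy_i\Bigr)\\
&\leq9c+s^2z+\sum_iU_i,
\end{align*}
because $s^2+(3-s)^2\leq9$. By (\ref{eq:alg}), this is at most $10\,\ALG$.
\end{proof}

When the price is high, a poor cover can do harm. However, each covered column is worth $10$ in $10\,\ALG$ and at most $9$ in $9\,\OPT$, and the spare unit makes up for the loss.

\begin{lemma}\label{lem:high}
If $s\geq2$, then $9\,\OPT\leq10\,\ALG$.
\end{lemma}

\begin{proof}
Let $z_i$ be the number of zero-columns in $S_i$, so that $\sum_iz_i=z$. By Lemma~\ref{lem:row}, applied to the set of these columns, they contribute at most $f(z_i,y_i+c_i)$ to $\OPT$. Every one-column contributes at most $1$. Hence
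\begin{equation}\label{eq:opt-high}
\OPT\leq c+\sum_if(z_i,y_i+c_i).
\end{equation}
Fix a row $i$ and let $q=\min\{z_i,y_i\}$. We claim that
\begin{align*}
9f(z_i,y_i+c_i)-10f(q,y_i)&\leq9f(z_i,q+c_i)-10f(q,q)\\
&\leq(4z_i+q+c_i)-5q\\
&\leq s^2(z_i-q)+c_i.
\end{align*}
The first line is an equality if $q=y_i$. Otherwise $q=z_i<y_i$, and it holds because
\[
y\mapsto9\bigl(f(q,y+c_i)-f(q,y)\bigr)-f(q,y)
\]
is non-increasing, as $f$ is concave and non-decreasing. The second line is (\ref{eq:min}) with $t=2$, and the third uses $s^2\geq4$ and $z_i\geq q$. Together with Lemma~\ref{lem:price} for $x=q$, the claim gives
\[
9f(z_i,y_i+c_i)\leq U_i+s^2z_i+c_i.
\]
Summing over the rows and using (\ref{eq:opt-high}) and (\ref{eq:alg}), we obtain $9\,\OPT\leq9c+\sum_iU_i+s^2z+c=10\,\ALG$.
\end{proof}

Lemmas~\ref{lem:low} and~\ref{lem:high} together prove the main theorem of Abed et al.~\cite{ACV14}.

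\begin{theorem}\label{thm:main}
On every uniform instance, for every choice of the cover and every way of breaking ties, the greedy algorithm computes a partition scheme whose value is at least $9/10$ of the optimum.
\end{theorem}

As observed in \cite{ACV14}, the matrix (\ref{eq:example}) shows that the constant cannot be improved for this algorithm. If column $1$ is covered in row $3$ and column $2$ in row $4$, then $y_i=1$ for all $i$, and each zero-column gains $1/2$. Thus $\ALG=3$, whereas the scheme of Section~\ref{sec:prelim} has scaled value $10/3$. Here $s^2=5$, and every inequality in the proof of Lemma~\ref{lem:high} is an equality.

\section{The non-uniform case as welfare maximization}\label{sec:non-uniform}

We return to arbitrary probabilities. Following \cite{ACV14}, regard the columns as items and row $i$ as an agent with valuation $R_i$. The {\em welfare} of an allocation of disjoint sets $T_1,\dots,T_n$ is $\sum_iR_i(T_i)$. By (\ref{eq:opt}), the maximum welfare is at least $\OPT$.

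Conversely, any allocation yields a scheme whose value is at least its welfare. In row $i$, make each column of $T_i\cap A_i^+$ a singleton, bundle $T_i\cap A_i^0$ with $A_i^+\setminus T_i$, and put the rest in one further bundle. The columns of $T_i$ then receive exactly $R_i(T_i)$ in total from row $i$. It remains to verify the following lemma of \cite{ACV14}.

\begin{lemma}\label{lem:submodular}
Each $R_i$ is monotone and submodular; that is, $R_i(S\cup\{j\})-R_i(S)\geq R_i(T\cup\{j\})-R_i(T)\geq0$ whenever $S\subseteq T$ and $j\notin T$.
\end{lemma}

\begin{proof}
Let $W=p(A_i^+)$, $a=p(S\cap A_i^+)$, and $b=p(S\cap A_i^0)$. Then $R_i(S)=g(a,b)$ for the continuous function $g(a,b)=a+f(b,W-a)$ on $[0,W]\times[0,\infty)$. Away from the point $(W,0)$,
\[
\frac{\partial g}{\partial a}=1-(1-\tau)^2\quad\text{and}\quad\frac{\partial g}{\partial b}=\tau^2,\qquad\text{where }\tau=\frac{W-a}{W-a+b}\in[0,1].
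\]
Both derivatives are non-negative and increase with $\tau$, while $\tau$ is non-increasing in $a$ and in $b$. The gain from adding $j$ is the integral of one of these derivatives along a segment of length $p_j$ that starts at $(a,b)$. Replacing $S$ by $T$ does not decrease $a$ or $b$, and the lemma follows.
\end{proof}

Vondr\'ak~\cite{V08} (see also \cite{CCPV11}) gave a randomized polynomial-time algorithm that, given value oracles for non-negative monotone submodular valuations, finds an allocation whose expected welfare is at least $1-1/e$ times the maximum. Since $R_i$ is easy to evaluate, we recover the second result of \cite{ACV14}.

\begin{corollary}
For arbitrary column probabilities, a partition scheme of expected value at least $(1-1/e)\,\OPT$ can be computed in randomized polynomial time.
\end{corollary}

\end{document}
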